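\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exit estimates and ballisticity conditions: short proofs]
{Quenched exit estimates and ballisticity conditions for random walk in
random environment: short proofs in all dimensions $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drewitz and Ram\'irez proved two theorems on random walk in a uniformly
elliptic i.i.d.\ environment in dimensions $d\ge4$. The first says that each
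of Sznitman's conditions $(T)_\gamma$, $\gamma\in(0,1)$, is equivalent to
$(T')$. The second is the sharp estimate, conjectured by Sznitman, for the
probability that a quenched exit probability is atypically small. We give
short proofs of both, valid for all $d\ge2$. The equivalence follows from a
one-dimensional comparison at a single polylogarithmic scale, without the
effective criterion or any renormalization. The exit estimate follows from
an inequality that bounds a negative moment of a quenched crossing
probability by a power of the annealed one, applied in a family of disjoint
tubes. No quenched limit theorem or intersection estimate is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper gives new proofs of the two main results of Drewitz and
Ram\'irez \cite{DR12} on random walk in random environment (RWRE). We first
recall the model.

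An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability
vector $\omega(x,\cdot)$ on the $2d$ unit vectors of $\Z^d$. Under the law
$\PP$, with expectation $\E$, these vectors are i.i.d. We assume throughout
that $\PP$ is \emph{uniformly elliptic}: for some $\kappa>0$ it is carried
by the set $\Omega$ of environments all of whose entries are at least
$\kappa$. The \emph{quenched law} $P_{x,\omega}$ is the law of the Markov
chain $(X_n)$ that starts at $x$ and jumps from $y$ to $y+e$ with
probability $\omega(y,e)$. The \emph{annealed law} is
$P_x:=\int P_{x,\omega}\,\PP(d\omega)$. We write $|\cdot|$ for the Euclidean
norm and for cardinality, $\partial B$ for the outer boundary of
$B\subset\Z^d$, and, for $l\in\mathbb S^{d-1}$,
\[
T_B:=\inf\{n\ge0: X_n\in B\},\qquad T^l_L:=\inf\{n\ge0: X_n\cdot l>L\}.
\]

\begin{definition}[Sznitman \cite{Sz02}]\label{def:T}
Let $\gamma\in(0,1)$ and $l\in\mathbb S^{d-1}$. Condition $(T)_\gamma|l$
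holds if
\begin{equation}\label{eq:T}
\limsup_{L\to\infty}L^{-\gamma}\log P_0\big(T^{-l'}_{bL}<T^{l'}_L\big)<0
\end{equation}
for all $b>0$ and all $l'$ in some neighborhood of $l$. Condition $(T')|l$
holds if $(T)_\gamma|l$ holds for every $\gamma\in(0,1)$.
\end{definition}

For $d\ge2$, condition $(T')$ implies a law of large numbers with nonzero
velocity and a central limit theorem \cite{Sz02}. That $(T)_\gamma$ implies
$(T')$ was shown for $\gamma>1/2$ in \cite{Sz02}, for $\gamma$ above a
constant $\gamma_d\in(0.366,0.388)$ in \cite{DR11}, and for all $\gamma$
when $d\ge4$ in \cite[Theorem 1.3]{DR12}. Berger, Drewitz and Ram\'irez
\cite{BDR} reached all $d\ge2$. These proofs pass through Sznitman's
effective criterion, from which $(T')$ is obtained by a renormalization over
infinitely many scales. Our first result is the same equivalence, with a
direct proof.

\begin{theorem}\label{thm:equiv}
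Let $d\ge2$. For all $\gamma\in(0,1)$ and $l\in\mathbb S^{d-1}$, the
conditions $(T)_\gamma|l$ and $(T')|l$ are equivalent.
\end{theorem}

The second result concerns environments in which the walk is very unlikely
to advance in direction $l$.

\begin{conjecture}[Sznitman \cite{Sz04}]\label{conj}
Let $d\ge2$, assume $(T')|l$, and let $c>0$ and $\beta\in(0,1)$. Then for
all $\alpha\in(0,\beta d)$,
\[
\limsup_{L\to\infty}L^{-\alpha}\log
\PP\Big(P_{0,\omega}\big(T^l_L<T^{-l}_{L^\beta}\big)\le e^{-cL^\beta}\Big)<0.
\]
\end{conjecture}

Sznitman \cite[Theorem 4.4]{Sz04} obtained this for
$\alpha<d\max\{2\beta-1,2\beta/(d+1)\}$. For $d\ge4$, Theorem 1.5 of
\cite{DR12} gives the full range, and does so with the slab replaced by a
box. Let $\pi_{l^\bot}(x):=x-(x\cdot l)l$ and
\begin{align*}
B_{L,l,K}&:=\{x\in\Z^d: 0\le x\cdot l\le L,\
\|\pi_{l^\bot}(x)\|_\infty\le KL\},\\
\partial_+B_{L,l,K}&:=\{x\in\partial B_{L,l,K}: x\cdot l>L\}.
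\end{align*}

\begin{theorem}\label{thm:exit}
Let $d\ge2$ and assume $(T)_\gamma|l$ for some $\gamma\in(0,1)$ and
$l\in\mathbb S^{d-1}$. There is $K>0$ such that for all $c>0$ and
$\beta\in(0,1)$, and all $L$ large enough,
\[
\PP\Big(P_{0,\omega}\big(T_{\partial B_{L,l,K}}=T_{\partial_+B_{L,l,K}}\big)
\le e^{-cL^\beta}\Big)\le\exp\big\{-L^{\beta d}(\log L)^{-6d^2/\gamma}\big\}.
\]
In particular, for every $\alpha\in(0,\beta d)$ the logarithm of the
left-hand side, divided by $L^\alpha$, has a negative limit superior.
\end{theorem}

\begin{remark}
(a) Theorem \ref{thm:exit} contains \cite[Theorem 1.5]{DR12} and implies
Conjecture \ref{conj}. The exponent $\beta d$ cannot be raised in general;
see \cite[Remark 1.6(b)]{DR12}.

(b) The proof in \cite{DR12} rests on Berger's multiscale construction and
semi-local quenched limit theorem \cite{Be}, which need two walks to
intersect rarely. Peretz \cite{Pe} extended Berger's closely related
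slowdown bound to $d=3$. We know of no earlier proof of Conjecture
\ref{conj} for $d=2$.

(c) Stronger implications than Theorem \ref{thm:equiv} are known, and we do
not reprove them. Condition $(T')$ follows from polynomial decay in
\eqref{eq:T} \cite{BDR} and from a still weaker finite-box condition
\cite{Gu}, and it implies \eqref{eq:T} with $\gamma=1$ \cite{GR}. The
preprint \cite{OA} derives ballisticity from directional transience alone.
None of these results is used below.
\end{remark}

The two proofs are independent of each other. That of Theorem
\ref{thm:equiv} uses nothing beyond Definition \ref{def:T}. Its ingredients
are the comparison with a birth-and-death chain from
\cite[Proposition 2.1]{Sz02} and a count of bad regions like the one in
\cite[Proposition 2.3]{BDR}. Our observation is that, applied to whole
layers at one scale, they already give $(T')$.

The new ingredient for Theorem \ref{thm:exit} is Proposition
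\ref{prop:moment}, which states that $\E Z^{-\lambda}\le(\E Z)^{-3}$ for a
class of quenched crossing probabilities $Z$ and an explicit $\lambda>0$. We
prove it by showing that $-\log Z$ is self-bounding, after which the entropy
method applies as in \cite{Ma} and \cite[Chapter 6]{BLM}. (A negative moment
bound for the quenched probability of never backtracking is proved in
\cite{OA} by a different argument.) The use of independent tubes goes back
to Sznitman \cite{Sz01,Sz02}, and steering the walk through a parabolic
region is an idea of Berger \cite{Be}, also used in \cite{DR12}. Here the
steering takes place only under the annealed law. Apart from textbook facts,
the only input is the regeneration structure recalled in Theorem
\ref{thm:regen}.

In Section \ref{sec:main} we deduce Theorem \ref{thm:exit} from a
proposition on tubes, and we prove Theorem \ref{thm:equiv}. Section
\ref{sec:prop} contains the proof of that proposition.

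\section{Proofs of the main results}\label{sec:main}

From now on $d\ge2$ and $(T)_\gamma|l$ holds. The letter $C$ denotes a
positive finite constant that may change at each occurrence. It may depend
on $\PP$ and on fixed parameters such as $l,\gamma,\beta$, but not on $L$.
We always take $L$ large enough, and we use the single auxiliary scale
\begin{equation}\label{eq:R}
R:=\big\lceil(\log L)^{2/\gamma}\big\rceil .
\end{equation}
Thus $e^{-R^\gamma/C}$ decays faster than any power of $L$, and
$\log L=o(R)$. The next proposition is proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:tubes}
There is $K\ge1$ with the following property. Let $\beta\in(0,1)$ and
$N:=\lfloor L^\beta R^{-2d-1}\rfloor$. For $L$ large enough there are a
finite set $W$ with $|W|\ge N^{d-1}/C$, sites $(x_w)_{w\in W}$, and
independent random variables $Z_w:\Omega\to(0,1]$, $w\in W$, such that for
every $w\in W$:
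\begin{enumerate}
\item[(a)] $x_w\cdot l\ge0$ and $\|x_w\|_1\le CNR^4$;
\item[(b)] $P_{x_w,\omega}(T_{\partial B_{L,l,K}}=T_{\partial_+B_{L,l,K}})
\ge Z_w(\omega)$ for all $\omega\in\Omega$;
\item[(c)] $\E Z_w^{-1/R^{2d}}\le L^{CN}$.
\end{enumerate}
Here $C$ does not depend on $w$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:exit}}

Write $B:=B_{L,l,K}$. Join $0$ to $x_w$ by a path of
$\|x_w\|_1\le CL^\beta/R$ steps in which the steps $e$ with $e\cdot l\ge0$
come first. By (a), this path stays in $B$. Ellipticity, the Markov property
and (b) give, for every $w\in W$,
\[
P_{0,\omega}(T_{\partial B}=T_{\partial_+B})
\ge\kappa^{CL^\beta/R}Z_w\ge e^{-cL^\beta/2}Z_w .
\]
Since $L^\beta R^{-2d}\ge NR$, Markov's inequality and (c) give
\[
\PP\big(Z_w\le e^{-cL^\beta/2}\big)\le\exp\{-cNR/2+CN\log L\}\le e^{-N}.
\]
By independence,
\[
\PP\big(P_{0,\omega}(T_{\partial B}=T_{\partial_+B})\le e^{-cL^\beta}\big)
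\le\prod_{w\in W}\PP\big(Z_w\le e^{-cL^\beta/2}\big)\le e^{-N^d/C}.
\]
Finally, $N^d\ge L^{\beta d}(\log L)^{-(4d^2+2d)/\gamma}/C$, and
$4d^2+2d<6d^2$. \qed

\subsection{Proof of Theorem \ref{thm:equiv}}

Only the implication from $(T)_\gamma|l$ to $(T')|l$ needs proof. Let $O$ be
an open neighborhood of $l$ in which \eqref{eq:T} holds. Fix $l'\in O$ and
$b>0$. We show that
\begin{equation}\label{eq:goal}
P_0\big(T^{-l'}_{bL}<T^{l'}_L\big)\le\exp\big\{-L(\log L)^{-7/\gamma}\big\},
\end{equation}
which gives \eqref{eq:T} for every exponent less than $1$. Put
$h(x):=x\cdot l'$, $\tilde L:=L^{2/\gamma}$ and
\[
V:=\{x\in\Z^d:-bL\le h(x)\le L,\ |x|\le\tilde L\},\qquad
u(x):=P_{x,\omega}\big(h(X_{T_{V^c}})<-bL\big),\quad x\in\Z^d.
\]
On the event in \eqref{eq:goal}, the walk leaves $V$ either at a point with
$h<-bL$, or \emph{laterally}, that is, at a point $x$ with
$-bL\le h(x)\le L$ and $|x|>\tilde L$.

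\smallskip\noindent\emph{Step 1: lateral exits.}
Let $f$ range over an orthonormal basis of the orthogonal complement of
$l'$, together with the opposite vectors. Choose $\eta\in(0,1]$ so small
that all the directions $l_f:=(l'+\eta f)/\sqrt{1+\eta^2}$ lie in $O$. A
lateral exit point $x$ satisfies $x\cdot f\le-\tilde L/d$ for some $f$, and
hence $x\cdot l_f<-\eta\tilde L/(2d)$. All earlier positions lie in $V$, so
they satisfy $X_n\cdot l_f\le\tilde L$. By \eqref{eq:T},
\begin{equation}\label{eq:lateral}
P_0(\text{lateral exit})\le\sum_f
P_0\big(T^{-l_f}_{\eta\tilde L/(2d)}<T^{l_f}_{\tilde L}\big)\le e^{-L^2/C}.
\end{equation}

\smallskip\noindent\emph{Step 2: one-dimensional comparison.}
Let $I:=\lfloor bL/R\rfloor$ and $I':=\lfloor L/R\rfloor$. For $-I<i\le I'$
define
\begin{align*}
H_i&:=\{y\in\Z^d:(i-1)R+1\le h(y)<(i+1)R\},\\
q_i&:=\max_{x\in V:\ iR\le h(x)<(i+1)R}
P_{x,\omega}\big(h(X_{T_{H_i^c}})<(i-1)R+1\big),
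\end{align*}
with $\max\varnothing:=0$. Some lattice direction $e$ has $h(e)\ge1/d$.
Taking $dR$ steps in that direction shows that $1-q_i\ge\kappa^{dR}$.

Set $u_i:=\sup\{u(x):h(x)\ge iR\}$. This sequence is nonincreasing, takes
values in $[0,1]$, and has $u_{I'+1}=0$. The function $u\ge0$ is harmonic
for the quenched chain in $V$ and vanishes on $\{h\ge-bL\}\setminus V$. It
is therefore subharmonic on $\{h\ge-bL\}$, which contains $H_i$. The walk
leaves $H_i$ almost surely. It does so at a point with $h\ge(i-1)R$ if it
exits below, and with $h\ge(i+1)R$ if it exits above. Optional stopping
gives
\[
u(x)\le q_iu_{i-1}+(1-q_i)u_{i+1}
\]
for $x\in V$ with $iR\le h(x)<(i+1)R$. At all other points with
$h(x)\ge iR$ we have $u(x)\le u_{i+1}$. So the same bound holds for $u_i$,
and it can be rewritten as
\[
u_i-u_{i+1}\le\rho_i\,(u_{i-1}-u_i),\qquad
\rho_i:=\frac{q_i}{1-q_i}\le\kappa^{-dR}.
\]
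Iterating, and summing over $0\le i\le I'$, we obtain
\begin{equation}\label{eq:1d}
u(0)\le u_0\le\sum_{i=0}^{I'}\ \prod_{j=-I+1}^{i}\rho_j .
\end{equation}

\smallskip\noindent\emph{Step 3: counting bad layers.}
Call $i$ \emph{bad} if $q_i>1/3$; otherwise $\rho_i\le1/2$. In the event
defining $q_i$, the height $h$ falls by more than $R/2$ before it rises by
$R$. Translation invariance, Markov's inequality and \eqref{eq:T} thus give
\[
\PP(i\text{ is bad})\le3|V|\,P_0\big(T^{-l'}_{R/2}<T^{l'}_R\big)
\le3|V|e^{-R^\gamma/C}\le L^{-2}.
\]
The variable $q_i$ depends only on the environment in $H_i$, and the sets
$H_i$ with $i$ of a given parity are disjoint. Let $k:=L/R^3$ and
$j:=\lceil k/2\rceil$. If more than $k$ indices are bad, then some $j$
indices of equal parity are bad. This has probability at most
\[
(I+I')^jL^{-2j}\le L^{-j}\le e^{-k}.
\]
If at most $k$ indices are bad, then, since each product in \eqref{eq:1d}
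has at least $I$ factors,
\[
u(0)\le(I'+1)\,2^{-I}\big(2\kappa^{-dR}\big)^k
\le L\,2^{-I}e^{CL/R^2}\le e^{-L/(CR)}.
\]
Hence $\E u(0)\le e^{-L/R^3}+e^{-L/(CR)}$. Together with \eqref{eq:lateral}
and \eqref{eq:R}, this proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:tubes} and auxiliary results}
\label{sec:prop}

\subsection{Heuristics leading to Proposition \ref{prop:tubes}}

Under the annealed law the walk fluctuates diffusively around its asymptotic
direction. Keeping it in a tube of width $r$ and slope $s$ relative to that
direction costs about $r^{-2}+s^2$ per unit length, on the logarithmic
scale. Consider tubes that have width $\sqrt{n/N}$ at distance $n$ from the
origin and that fill a parabolic region of width $\sqrt{nN}$. About
$N^{d-1}$ of them fit side by side. For each, both terms of the cost are at
most of order $N/n$, so its annealed crossing probability is at least
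$L^{-CN}$. Proposition \ref{prop:moment} will turn this annealed bound into
the moment bound (c).

\subsection{Preliminaries}

We call $x\cdot e_1$ the \emph{level} of $x$. Let $D$ be the first time at
which the walk is strictly below its starting level. Put $\tau_0:=0$, and
let $\tau_1<\tau_2<\cdots$ be the times $n\ge1$ such that
\[
X_k\cdot e_1<X_n\cdot e_1\le X_{k'}\cdot e_1
\qquad\text{for all }k<n\le k'.
\]
The $i$th \emph{piece} of the walk is the path
$(X_n-X_{\tau_{i-1}})_{\tau_{i-1}\le n\le\tau_i}$. Its \emph{radius}
$X^{*(i)}$ is the largest norm of its points. The following facts are from
\cite[Section 1]{SZ} and \cite[Section 1, in particular Theorem 1.1]{Sz02}.

\begin{theorem}[Sznitman--Zerner, Sznitman]\label{thm:regen}
Assume $(T)_\gamma|l$. Then $X_n/|X_n|$ converges $P_0$-a.s.\ to a
deterministic unit vector $\hat v$ with $\hat v\cdot l>0$. If
$\hat v\cdot e_1>0$, then $P_0(D=\infty)>0$, and under
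$\hat P_x:=P_x(\,\cdot\mid D=\infty)$ all $\tau_i$ are finite, the pieces
are i.i.d., and $\hat E_0\exp\{(X^{*(1)})^\gamma/C\}<\infty$ for some $C$.
\end{theorem}

After permuting and reflecting the axes, we may assume $\hat v\cdot e_1>0$.
Let $m:=\hat E_0X_{\tau_1}$. Then $m\cdot e_1\ge1$. By the law of large
numbers $m$ is a positive multiple of $\hat v$, so $m\cdot l>0$.

Under $\hat P_0$ the covariance matrix of $X_{\tau_1}$ is nondegenerate.
Indeed, let the walk follow one of the paths
\[
(0,e_1),\qquad(0,e_1,0,e_1,2e_1),\qquad(0,e_j,e_j+e_1)\quad(2\le j\le d),
\]
and afterwards never go below the level of its endpoint. Each of these
events has probability at least $\kappa^4P_0(D=\infty)$. So $X_{\tau_1}$
takes each of the values $e_1$, $2e_1$, $e_1+e_j$ with positive probability,
and these points affinely span $\R^d$.

We also use the modified logarithmic Sobolev inequality
\cite[Theorem 6.6]{BLM}. Let $F$ be a bounded function of finitely many
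independent variables indexed by $z$, and let $F_z$ be a bounded function of
all these variables except the $z$th. Then for all $\lambda\in\R$, with
$\phi(t):=e^t-t-1$,
\begin{equation}\label{eq:LSI}
\lambda\E\big[Fe^{\lambda F}\big]
-\E\big[e^{\lambda F}\big]\log\E\big[e^{\lambda F}\big]
\le\sum_z\E\big[e^{\lambda F}\phi(\lambda(F_z-F))\big].
\end{equation}

\subsection{Negative moments of quenched crossing probabilities}

This subsection uses only independence and uniform ellipticity. Let
\[
Q:=\{y\in\Z^d:|y\cdot e_1|<R,\ |y|<R^2\},\qquad\text{so that }
|Q|\le2^dR^{2d-1}.
\]
Put $\theta_0:=0$ and $Y_k:=X_{\theta_k}$, where $\theta_{k+1}$ is the first
time after $\theta_k$ at which the walk is outside $Y_k+Q$. Under
$P_{x,\omega}$, the \emph{skeleton} $(Y_k)$ is a Markov chain. Its kernel
$p_\omega(y,\cdot)$ is the exit distribution from $y+Q$. Given a finite set
$U\subset\Z^d$, we stop the skeleton at
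\begin{equation}\label{eq:sigma}
\sigma:=\min\{k\ge0: Y_k+Q\not\subset U\text{ or }
(Y_k-Y_0)\cdot e_1\ne kR\}.
\end{equation}
The points $Y_k$, $k<\sigma$, are distinct points of $U$, so
$\sigma\le|U|$.

\begin{proposition}\label{prop:moment}
Let $x\in\Z^d$, and let $\mathcal E$ be an event determined by
$(Y_0,\dots,Y_\sigma)$ with $P_x(\mathcal E)>0$. Then
$Z(\omega):=P_{x,\omega}(\mathcal E)$ satisfies
\[
\E Z^{-\lambda_0}\le P_x(\mathcal E)^{-3},\qquad
\text{where }\lambda_0:=\frac{\kappa^{16}}{8|Q|}.
\]
\end{proposition}

Note that $Z$ depends only on the environment in $U$. Some finite
nearest-neighbor path realizes $\mathcal E$, so by ellipticity
$F:=-\log Z$ is bounded on $\Omega$. We prove the proposition after two
lemmas. The first is an instance of the entrywise perturbation bounds for
Markov chains; compare \cite{OC}.

\begin{lemma}\label{lem:site}
If $\omega,\omega'\in\Omega$ agree outside one site $z$, then
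$\kappa^2p_\omega(y,y')\le p_{\omega'}(y,y')\le\kappa^{-2}p_\omega(y,y')$
for all $y,y'$. If $z\notin y+Q$, then
$p_{\omega'}(y,\cdot)=p_\omega(y,\cdot)$.
\end{lemma}

\begin{proof}
The last claim is clear, so let $z\in y+Q$. Let $s(v)$ be the probability
that the walk started at $v$ leaves $y+Q$ at $y'$ without having visited
$z$. Let $t(v)$ be the probability that it leaves $y+Q$ without having
visited $z$. Neither depends on $\omega(z,\cdot)$. Decomposing the walk into
excursions from $z$ gives
\[
p_\omega(y,y')=s(y)+(1-t(y))\,
\frac{\sum_e\omega(z,e)s(z+e)}{\sum_e\omega(z,e)t(z+e)}.
\]
Replacing $\omega$ by $\omega'$ multiplies each of the two sums by a factor
in $[\kappa,\kappa^{-1}]$.
\end{proof}

Let $\omega^z\in\Omega$ be obtained from $\omega$ by replacing
$\omega(z,\cdot)$ with the uniform distribution, and put
$F_z(\omega):=F(\omega^z)$.

\begin{lemma}[self-bounding property]\label{lem:self}
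Everywhere on $\Omega$ we have $|F_z-F|\le4\log(1/\kappa)$ for all $z$, and
\[
\sum_{z\in U}(F_z-F)^2\le4\kappa^{-16}|Q|\,F.
\]
\end{lemma}

\begin{proof}
Fix $\omega$. Write $P:=P_{x,\omega}$ and $P^*:=P(\,\cdot\mid\mathcal E)$,
with expectations $E$ and $E^*$. Let $n:=|U|$, let $\mathcal F_k$ be
generated by $(Y_{j\wedge\sigma})_{j\le k}$, and consider the martingale
$M_k:=P(\mathcal E\mid\mathcal F_k)$. It satisfies $M_0=Z$ and
$M_n=\mathbf 1_{\mathcal E}$, and on $\mathcal F_k$ the density of $P^*$
with respect to $P$ is $M_k/Z$. Define
\[
\varepsilon_k:=\frac{E\big[\,|M_{k+1}-M_k|\bigm|\mathcal F_k\big]}{M_k},
\]
with $\varepsilon_k:=0$ when $M_k=0$. Given $\mathcal F_k$, the law of the
next step under $P^*$ has density $M_{k+1}/M_k$ with respect to its law
under $P$. Thus $\varepsilon_k$ is the $\ell^1$-distance between these two
laws, and Pinsker's inequality gives
$\varepsilon_k^2\le2E^*[\log(M_{k+1}/M_k)\mid\mathcal F_k]$, $P^*$-a.s.
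Summing over $k$,
\begin{equation}\label{eq:pinsker}
E^*\sum_{k<n}\varepsilon_k^2\le2E^*\log(M_n/M_0)=2F.
\end{equation}

Next let $\chi_k(z)$ be the indicator of the $\mathcal F_k$-measurable event
$\{k<\sigma,\ z\in Y_k+Q\}$. Before time $\sigma$, the level of the skeleton
increases by exactly $R$ at each step. Therefore
\begin{equation}\label{eq:chi}
\sum_k\chi_k(z)\le2\quad\text{for each }z,\qquad
\sum_z\chi_k(z)\le|Q|\quad\text{for each }k.
\end{equation}
Fix $z$ and consider the likelihood ratio
\[
\Lambda_k:=\prod_{j<k\wedge\sigma}
\frac{p_{\omega^z}(Y_j,Y_{j+1})}{p_\omega(Y_j,Y_{j+1})}.
\]
By Lemma \ref{lem:site}, the two kernels have the same support. So
$(\Lambda_k)$ is a $P$-martingale and $Z(\omega^z)=E[\Lambda_nM_n]$. By the
same lemma and \eqref{eq:chi},
\[
\kappa^4\le\Lambda_k\le\kappa^{-4},\qquad
|\Lambda_{k+1}-\Lambda_k|\le\kappa^{-4}\chi_k(z).
\]
In particular $Z(\omega^z)/Z\in[\kappa^4,\kappa^{-4}]$, which is the first
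claim. By orthogonality of martingale increments,
\[
|Z(\omega^z)-Z|
=\Big|\sum_{k<n}E\big[(\Lambda_{k+1}-\Lambda_k)(M_{k+1}-M_k)\big]\Big|
\le\kappa^{-4}\sum_{k<n}E\big[\chi_k(z)\varepsilon_kM_k\big].
\]
The last sum equals $Z\,E^*\sum_{k<n}\chi_k(z)\varepsilon_k$. We now use
$|\log t|\le\kappa^{-4}|t-1|$ for $t\ge\kappa^4$, and then the
Cauchy--Schwarz inequality together with \eqref{eq:chi}:
\[
(F_z-F)^2\le\kappa^{-16}\Big(E^*\sum_{k<n}\chi_k(z)\varepsilon_k\Big)^2
\le2\kappa^{-16}E^*\sum_{k<n}\chi_k(z)\varepsilon_k^2 .
\]
Summing over $z$ and applying \eqref{eq:chi} and \eqref{eq:pinsker} gives
the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Let $\psi(\lambda):=\log\E e^{\lambda F}$. For $|\lambda|\le\lambda_0$,
Lemma \ref{lem:self} gives $|\lambda(F_z-F)|\le1$ and
$\sum_z(F_z-F)^2\le F/(2\lambda_0)$. Since $\phi(t)\le t^2$ for $|t|\le1$,
dividing \eqref{eq:LSI} by $\lambda^2\E e^{\lambda F}$ yields
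\[
\frac{d}{d\lambda}\,\frac{\psi(\lambda)}{\lambda}
=\frac{\lambda\psi'(\lambda)-\psi(\lambda)}{\lambda^2}
\le\frac{\psi'(\lambda)}{2\lambda_0},\qquad0<|\lambda|\le\lambda_0.
\]
The function $\psi(\lambda)/\lambda$ extends smoothly to $\lambda=0$.
Integrating over $[-\lambda_0,\lambda_0]$, we get
\[
\psi(\lambda_0)+\psi(-\lambda_0)
\le\tfrac12\big(\psi(\lambda_0)-\psi(-\lambda_0)\big),
\]
that is, $\psi(\lambda_0)\le-3\psi(-\lambda_0)$. As $Z\le1$ and
$\lambda_0\le1$, it follows that
$\E Z^{-\lambda_0}\le(\E Z^{\lambda_0})^{-3}\le(\E Z)^{-3}$.
\end{proof}

\subsection{Disjoint tubes}

Let $N$ be as in Proposition \ref{prop:tubes}. Fix an integer
$A>14(2+|m|)$, and set
\[
W:=\{w\in A\Z^d:w\cdot e_1=0,\ |w|\le N\},\qquad
r(n):=\sqrt{n/N},\qquad g_w(n):=nm+r(n)w.
\]
Then $|W|\ge N^{d-1}/C$. Define
\[
n_0:=NR^4,\qquad n_{j+1}:=n_j+\lfloor n_j/N\rfloor,
\]
and let $J$ be the first index with $n_J\ge3L/(m\cdot l)$. Since
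$n_0\le L^\beta$ and $1+1/(2N)\le n_{j+1}/n_j\le2$, we have
\begin{equation}\label{eq:J}
1\le J\le CN\log L,\qquad n_J\le CL,\qquad
r(n)\ge R^2\ \text{ for }n\ge n_0.
\end{equation}
The \emph{tube} with label $w\in W$ is
\[
U_w:=\{y\in\Z^d:|y-g_w(n)|\le7r(n)\text{ for some integer }n\in[n_0,n_J]\}.
\]
Let $x_w$ be a lattice point closest to $g_w(n_0)$.

\begin{lemma}\label{lem:geom}
The sets $U_w$, $w\in W$, are pairwise disjoint. Moreover, if $n\ge n_0$ and
$|y-g_w(n)|\le7r(n)$, then
\begin{equation}\label{eq:cone}
y\cdot l\ge\tfrac12\,n\,(m\cdot l)\qquad\text{and}\qquad|y|\le2n|m|.
\end{equation}
\end{lemma}

\begin{proof}
If $U_w$ meets $U_{w'}$, then, exchanging $w$ and $w'$ if necessary,
$|g_w(n)-g_{w'}(n')|\le14r(n)$ for some $n\ge n'\ge n_0$. Comparing levels
gives $n-n'\le14r(n)$. Hence $r(n)-r(n')\le(n-n')/(Nr(n))\le14/N$, and
\begin{align*}
r(n)|w-w'|&\le|g_w(n)-g_{w'}(n')|+(n-n')|m|+(r(n)-r(n'))|w'|\\
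&\le14(2+|m|)\,r(n).
\end{align*}
By the choice of $A$, this forces $w=w'$. The bounds \eqref{eq:cone} follow
from $|y-nm|\le(N+7)r(n)\le8\sqrt{nN}\le8n/R^2$.
\end{proof}

Let $\sigma_w$ be the stopping time \eqref{eq:sigma} for $U=U_w$, and put
\[
\mathcal E_w:=\{Y_k\cdot l>L\text{ for some }k\le\sigma_w\}.
\]
The next lemma is proved by the usual block argument for small deviations of
sums of i.i.d.\ variables, as in \cite{Mo}.

\begin{lemma}\label{lem:annealed}
We have $P_{x_w}(\mathcal E_w)\ge L^{-CN}$ for all $w\in W$.
\end{lemma}

\begin{proof}
We work under $\hat P_{x_w}$. Set $S_n:=X_{\tau_{n-n_0}}$ and
$\Delta_n:=S_n-g_w(n)$ for $n\ge n_0$. Let $G$ be the event that the first
$n_J-n_0$ pieces have radius at most $R/3$ and that $|\Delta_n|\le5r(n)$ for
all $n\in[n_0,n_J]$. We show that $\hat P_{x_w}(G)\ge L^{-CN}$ and that
$G\subset\mathcal E_w$. This suffices, because $P_0(D=\infty)>0$.

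\smallskip\noindent\emph{The probability of $G$.}
Let $(\bar S_i)$ be a random walk started at $0$ whose steps have the law of
$X_{\tau_1}-m$ under $\hat P_0$. There is $p>0$ such that for all large $r$
and all $\zeta\in\R^d$ with $|\zeta|\le2r$,
\begin{equation}\label{eq:donsker}
\text{the event}\quad
\Big\{\max_{i\le r^2}|\bar S_i|\le3r,\
|\bar S_{\lfloor r^2\rfloor}-\zeta|\le r\Big\}\quad
\text{has probability at least }2p.
\end{equation}
To see this, take a finite $\frac12$-net of the ball $\{|\zeta'|\le2\}$. For
each point $\zeta'$ of the net, a nondegenerate Brownian motion has positive
probability to stay in the open ball of radius $3$ up to time $1$ and to end
at distance less than $\frac12$ from $\zeta'$. Donsker's theorem now gives
\eqref{eq:donsker}.

Let $j<J$ and $r:=r(n_j)$, so that $n_{j+1}-n_j=\lfloor r^2\rfloor$.
Condition on the first $n_j-n_0$ pieces, and suppose that
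$|\Delta_{n_j}|\le r$; this is true for $j=0$. For $n=n_j+i\le n_{j+1}$ we
have
\[
\Delta_n=\Delta_{n_j}+(S_n-S_{n_j}-im)-(r(n)-r)w,\qquad
|(r(n)-r)w|\le\frac{i\,|w|}{2Nr}\le\frac r2 .
\]
The middle term is a copy of $(\bar S_i)$, independent of the earlier
pieces. Apply \eqref{eq:donsker} with
$\zeta:=(r(n_{j+1})-r)w-\Delta_{n_j}$. With conditional probability at least
$2p$ we get
\[
|\Delta_n|\le5r\le5r(n)\ \text{ for }n_j\le n\le n_{j+1},\qquad
|\Delta_{n_{j+1}}|\le r\le r(n_{j+1}).
\]
By Theorem \ref{thm:regen} and \eqref{eq:J}, the probability that one of
these $\lfloor r^2\rfloor$ new pieces has radius larger than $R/3$ is at
most $CLe^{-R^\gamma/C}\le p$. Induction on $j$ gives
$\hat P_{x_w}(G)\ge p^J\ge L^{-CN}$.

\smallskip\noindent\emph{The inclusion $G\subset\mathcal E_w$.}
Suppose that $G$ occurs, and let $\tau^*:=\tau_{n_J-n_0}$. Each $X_t$ with
$t\le\tau^*$ is within distance $R/3$ of some $S_n$, $n\le n_J$. As
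$r(n)\ge R^2$, it follows that $X_t+Q\subset U_w$.

Consider a step of the skeleton with $\theta_{k+1}\le\tau^*$, and let
$\tau_i\le\theta_k<\tau_{i+1}$. The level at time $\tau_{i+1}$ exceeds that
of $Y_k$, and each further piece gains at least one level. Hence
$\theta_{k+1}\le\tau_{i+R}$, and during this step the walk stays within
distance $(R+1)R/3<R^2$ of $Y_k$. It also never goes below the level of
$X_{\tau_i}$, which is at most $R/3$ below that of $Y_k$. So it can leave
$Y_k+Q$ only by gaining $R$ levels, that is, $(Y_{k+1}-Y_k)\cdot e_1=R$.

Now let $k$ be the last index with $\theta_k\le\tau^*$. We have just shown
that $k<\sigma_w$. Moreover $S_{n_J}=X_{\tau^*}\in Y_k+Q$, so
$|Y_k-g_w(n_J)|\le7r(n_J)$. By \eqref{eq:cone} and the definition of $J$,
we conclude that $Y_k\cdot l\ge3L/2>L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tubes}}

Take $W$ and $x_w$ as above, and set
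\[
K:=\frac{4|m|}{m\cdot l},\qquad Z_w(\omega):=P_{x_w,\omega}(\mathcal E_w).
\]
Each $Z_w$ depends only on the environment in $U_w$, and it is positive by
Lemma \ref{lem:annealed} and ellipticity. Since the tubes are disjoint, the
$Z_w$ are independent. Property (a) is \eqref{eq:cone} for $n=n_0$.

By \eqref{eq:cone}, every $y\in U_w$ satisfies $|y|\le K\,(y\cdot l)$. Hence
$U_w\cap\{y\cdot l\le L\}\subset B_{L,l,K}$. On $\mathcal E_w$ the walk
stays in $U_w$ until it first enters $\{y\cdot l>L\}$, so it leaves
$B_{L,l,K}$ through $\partial_+B_{L,l,K}$. This is (b).

Finally, $|Q|\le2^dR^{2d-1}$ implies $R^{-2d}\le\lambda_0$ for large $L$. As
$Z_w\le1$, Proposition \ref{prop:moment} and Lemma \ref{lem:annealed} give
\[
\E Z_w^{-1/R^{2d}}\le\E Z_w^{-\lambda_0}\le P_{x_w}(\mathcal E_w)^{-3}
\le L^{CN},
\]
which is (c). \qed

\end{document}
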